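\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{questions}[lemma]{Questions}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ompr}{{\widehat{\omega}}}

\title[Optimal balance constants]{Optimal balance constants for $\boldsymbol{N}$-continued fraction sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langeveld, Rossi, and Thuswaldner attached two binary sequences $\omega(x,N)$ and $\ompr(x,N)$ to the greedy $N$-continued fraction expansion of an irrational $x\in[0,1]$ and gave upper bounds for their balance constants. We determine these constants for every $x$ by means of an integer recurrence driven by the digits. The best constant for $\omega(x,N)$ that is valid for all $x$ turns out to be $N(\lceil N/2\rceil+1)$ when $N\ge2$. Hence the conjectured value $N^2$ is wrong for every $N\geq 4$. We also find the best constant under any lower bound on the digits, and all values that occur. The recurrence applies to nongreedy expansions, to varying numerators, and to the sequences coming from the Farey-like map, and in each case it yields a necessary and sufficient condition for finite balance. Finally, we determine the balance constant of every factor.
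\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
A sequence $\nu$ over $\{0,1\}$ is {\it $C$-balanced} if the numbers of $1$'s in two factors of equal length never differ by more than $C$. We call the least such integer $C$ the {\it balance constant} $B(\nu)$, and put $B(\nu)=\infty$ if there is none. If $B(\nu)<\infty$, then $\nu$ is {\it finitely balanced}. By the work of Morse and Hedlund~\cite{MH}, the aperiodic sequences with $B(\nu)=1$ are the Sturmian sequences, whose structure is governed by regular continued fractions.

This article is about the sequences that play the same role for the {\it $N$-continued fraction expansions} (NCF expansions)
\[
x=[0;d_1,d_2,\ldots]_N=\frac{N}{\displaystyle d_1+\frac{N}{\displaystyle d_2+\ddots}}
\]
of Burger {\it et al.}~\cite{BGKWY}. Such an expansion is {\it greedy} if $d_n\ge N$ for all $n$. Langeveld, Rossi, and Thuswaldner~\cite{LRT} used the greedy expansion to define the {\it NCF sequence} $\omega(x,N)$ and its {\it dual} $\ompr(x,N)$. For $K\ge N\ge 2$, let $W_{K,N}$ be the set of irrationals in $[0,1]$ whose greedy digits are all at least $K$. It is proved in \cite[Theorem~4.4 and Proposition~4.6]{LRT} that
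\begin{equation}\label{eq:old}
2\le B(\ompr(x,N))\le\kappa,\qquad 2N\le B(\omega(x,N))\le N\kappa,\qquad\text{where }\ \kappa:=\Big\lceil\frac{K}{K+1-N}\Big\rceil,
\end{equation}
for all $x\in W_{K,N}$. For unrestricted $x$ the upper bounds are $N$ and $N^2$. In \cite[Section~7]{LRT} they are conjectured to be optimal, and it is asked which balance constants occur, and for which $x$. The study of varying numerators and of the sequences coming from a Farey-like map is proposed there as well.

When all digits equal $K$, the dual sequence is the fixed point of a substitution, and Turek~\cite{Tu} had shown that its balance constant is exactly $\kappa$. So the conjecture holds for $\ompr(x,N)$. Balkov\'a {\it et al.}~\cite{BBT} refined Turek's result by computing the abelian complexity of these fixed points. Our aim is to determine the balance constants of both sequences for arbitrary digits. In doing so we disprove the conjecture for $\omega(x,N)$ and answer \cite[Questions~7.1]{LRT} for both sequences.

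\subsection{Outline of the paper}
Section~\ref{sec:prel} places all the sequences above in one family, generated by the substitutions $0\mapsto0^{d_n}1^{N_n}$, $1\mapsto0$.

Section~\ref{sec:criterion} contains the main result, Theorem~\ref{thm:main}. A sequence of this family is $C$-balanced if and only if the recurrence
\[
a_0=b_0=C,\qquad a_n=\lfloor b_{n-1}/N_n\rfloor,\qquad b_n=a_{n-1}+d_n(a_n-1)
\]
never produces a negative number. No relation between $d_n$ and $N_n$ is assumed.

In Section~\ref{sec:greedy} we apply this to greedy expansions. Theorem~\ref{thm:sharp} gives the maximum of $B(\omega(x,N))$ on $W_{K,N}$ in closed form. In particular,
\[
\max_{x\in[0,1]\setminus\Q} B(\omega(x,N))=N\Big(\Big\lceil\frac N2\Big\rceil+1\Big)\qquad(N\ge2).
\]
Theorem~\ref{thm:values} lists all balance constants that occur on $W_{K,N}$. They form an interval of integers for $\ompr(x,N)$, while for $\omega(x,N)$ there can be gaps.

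In Section~\ref{sec:series} we show that an explicit series gives the balance constant up to a factor of $2$. For example, an NCF expansion with arbitrary positive digits and denominators $q_n$ yields a finitely balanced sequence if and only if $\sum N^n/q_n<\infty$. The Farey-like map is treated here too.

In Section~\ref{sec:factors} we pass from letters to arbitrary factors and show that the same recurrence computes their balance constants. We end with some open questions.

\section{Preliminaries}\label{sec:prel}

\subsection{$\boldsymbol{N}$-continued fraction expansions}
Greedy expansions give a bijection between $[0,1]\setminus\Q$ and the sequences of integers $d_n\ge N$. The map $T_N(x)=N/x-\lfloor N/x\rfloor$ deletes the first digit (see \cite[Section~2.1]{LRT}). For any digits $d_n\geq1$, the denominators of the convergents are
\[
q_{-1}=0,\qquad q_0=1,\qquad q_n=d_nq_{n-1}+Nq_{n-2}.
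\]

\subsection{$\boldsymbol{S}$-adic sequences}
We write $|u|$ for the length of a word $u$ and $|u|_w$ for the number of occurrences of $w$ in $u$. The empty word $\varepsilon$ is a factor of every sequence. For integers $N\ge1$ and $d\ge0$ let
\[
\sigma_{N,d}:\begin{cases}0\mapsto 0^d1^N,\\ 1\mapsto0.\end{cases}
\]
The value $d=0$ will be needed in Sections~\ref{sec:series} and~\ref{sec:factors}.

\begin{definition}[Admissible sequence and limit sequence]
A sequence $(N_n,d_n)_{n\ge1}$ of pairs of integers $N_n\ge1$, $d_n\ge0$ is {\it admissible} if $d_nd_{n+1}\ne0$ for infinitely many $n$. Put $\sigma_n=\sigma_{N_n,d_n}$. We call $\omega$ a {\it limit sequence} of $(N_n,d_n)_{n\ge1}$ if there are $\omega^{(n)}\in\{0,1\}^\N$ with $\omega^{(1)}=\omega$ and $\omega^{(n)}=\sigma_n(\omega^{(n+1)})$ for all $n\ge1$.
\end{definition}

Limit sequences exist by compactness. Every $\omega^{(n)}$ contains both letters. Indeed, $\omega^{(n)}$ begins with $0^{d_n}1$ whenever $d_nd_{n+1}\neq0$, and each $\sigma_{N,d}$ preserves the property of containing both letters.

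Suppose that all $d_n$ are positive, and define
\begin{equation}\label{eq:Sigma}
\Sigma_0=1,\qquad\Sigma_1=0,\qquad\Sigma_{n+1}=\Sigma_n^{d_n}\Sigma_{n-1}^{N_n}.
\end{equation}
Then $\sigma_1\circ\cdots\circ\sigma_{n-1}$ maps $0$ to $\Sigma_n$ and $1$ to $\Sigma_{n-1}$. The limit sequence has the prefixes $\Sigma_n$, $n\geq1$, so it is unique. It is recurrent, because $\Sigma_n$ occurs at least twice in $\Sigma_{n+2}$.

Let $x=[0;d_1,d_2,\ldots]_N$ be a greedy expansion. By definition, $\omega(x,N)$ is the limit sequence of $(N,d_n)_{n\geq1}$. The dual $\ompr(x,N)$ is defined in the same way from the substitutions $\widehat\sigma_n:0\mapsto0^{d_n}1,\ 1\mapsto0^N$. With $\pi_k:0\mapsto0,\ 1\mapsto1^k$ we have
\begin{equation}\label{eq:pi}
\widehat\sigma_n=\sigma_{1,d_n}\circ\pi_N,\qquad \pi_k\circ\sigma_{M,d}=\sigma_{kM,d}.
\end{equation}
Hence $\ompr(x,N)$ is the limit sequence of $(1,d_1),(N,d_2),(N,d_3),\ldots$.

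\section{A criterion for balance}\label{sec:criterion}

\subsection{Balance with two parameters}
The proofs in \cite{BBT} and \cite[Section~4]{LRT} desubstitute a pair of extremal factors, which exchanges the factor rich in $1$'s with the factor rich in $0$'s. We use this operation too. It does not preserve equality of lengths, so we drop that requirement and keep track of the two letters separately. Then nothing is lost in a desubstitution step.

\begin{definition}[Witness]
Let $\nu\in\{0,1\}^\N$ and let $a,b$ be integers. An {\it $(a,b)$-witness} in $\nu$ is a pair $(u,v)$ of factors of $\nu$, of any lengths, such that
\[
|v|_0-|u|_0>a\qquad\text{and}\qquad|u|_1-|v|_1>b.
\]
Its {\it weight} is $|u|_0+|v|_1$. We say that $\nu$ is {\it $(a,b)$-balanced} if it has no $(a,b)$-witness.
\end{definition}

\begin{lemma}\label{lem:CC}
Let $C\ge0$ be an integer. A sequence is $C$-balanced if and only if it is $(C,C)$-balanced.
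\end{lemma}

\begin{proof}
Factors with $|u|=|v|$ and $|u|_1-|v|_1>C$ form a $(C,C)$-witness. Conversely, take a $(C,C)$-witness $(u,v)$ and cut the longer word down to the length of the shorter one. Cutting $v$ preserves $|u|_1-|v|_1>C$, and cutting $u$ preserves $|v|_0-|u|_0>C$. In both cases the sequence is not $C$-balanced.
\end{proof}

The key lemma holds for every binary sequence.

\begin{lemma}\label{lem:key}
Let $\nu\in\{0,1\}^\N$ and $\sigma=\sigma_{N,d}$. For integers $a,b\ge0$ put
\[
a'=\lfloor b/N\rfloor,\qquad b'=a+d(a'-1).
\]
\begin{enumerate}
\item If $\nu$ has an $(a',b')$-witness, then $\sigma(\nu)$ has an $(a,b)$-witness.
\item If $\sigma(\nu)$ has an $(a,b)$-witness of weight $\mu$, then $\nu$ has an $(a',b')$-witness of weight at most $\mu-da'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that four words are related by
\begin{equation}\label{eq:rel}
0^du=\sigma(v'),\qquad v=\sigma(u')0^d,
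\end{equation}
and put $k=|v'|_0-|u'|_0$. Counting letters gives
\begin{equation}\label{eq:count}
|u|_1-|v|_1=Nk,\qquad |v|_0-|u|_0=|u'|_1-|v'|_1-d(k-2).
\end{equation}

(1) Let $(u',v')$ be an $(a',b')$-witness in $\nu$. Shortening $v'$ does not increase $|v'|_1$, so we may assume that $v'$ begins with $0$ and that $k=a'+1$. Then \eqref{eq:rel} defines words $u$ and $v$. Clearly $u$ is a factor of $\sigma(\nu)$. So is $v$, because every infinite concatenation of the words $\sigma(0)$ and $\sigma(1)$ begins with $0^d$. By \eqref{eq:count},
\[
|u|_1-|v|_1=N(a'+1)>b,\qquad|v|_0-|u|_0>b'-d(a'-1)=a.
\]

(2) Let $(u,v)$ be an $(a,b)$-witness of weight $\mu$. Since $a,b\ge0$, the word $u$ contains a $1$ and $v$ contains a $0$. The following operations preserve both inequalities and do not increase the weight: deleting $0$'s from $u$, adding $1$'s to $u$, deleting $1$'s from $v$, and adding $0$'s to $v$. We may thus assume that $u$ begins and ends with $1$, and that $v$ begins and ends with $0$. Fix occurrences of $u$ and $v$ in $\sigma(\nu_0)\sigma(\nu_1)\cdots$.

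The first and the last letter of $u$ lie in blocks $\sigma(\nu_i)$ equal to $0^d1^N$. After adding $1$'s at both ends of $u$ we therefore have $0^du=\sigma(v')$ for a factor $v'$ of $\nu$. Within its block, the first letter of $v$ is preceded only by $0$'s. The last letter of $v$ is either a whole block $\sigma(1)$ or one of the $d$ initial letters of a block $\sigma(0)$. After adding $0$'s at both ends of $v$ we therefore have $v=\sigma(u')0^d$ for a possibly empty factor $u'$ of $\nu$.

Now \eqref{eq:count} gives $Nk>b$, that is, $k\ge a'+1$, and then $|u'|_1-|v'|_1>a+d(k-2)\ge b'$. So $(u',v')$ is an $(a',b')$-witness. As $|v'|_0\ge k\ge a'+1$, its weight is
\[
|u'|_0+|v'|_1=\frac{|v|_1}N+|u|_0-d(|v'|_0-1)\le\mu-da'.\qedhere
\]
\end{proof}

\subsection{The balance constant of a limit sequence}
Iterating Lemma~\ref{lem:key} gives our main result.

\begin{theorem}\label{thm:main}
Let $\omega$ be a limit sequence of an admissible sequence $(N_n,d_n)_{n\ge1}$. Given integers $a_0,b_0\ge0$, define
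\begin{equation}\label{eq:rec}
a_n=\Big\lfloor\frac{b_{n-1}}{N_n}\Big\rfloor,\qquad b_n=a_{n-1}+d_n(a_n-1)\qquad(n\ge1).
\end{equation}
Then $\omega$ is $(a_0,b_0)$-balanced if and only if $b_n\ge0$ for all $n$. In particular, $B(\omega)$ is the least integer $C\geq0$ such that this holds for $a_0=b_0=C$, and $B(\omega)=\infty$ if there is no such $C$.
\end{theorem}

\begin{proof}
Suppose that some $b_n$ is negative, and take the first such $n$. Then $a_{n-1},a_n\ge0$, and $b_n<0$ forces $a_n=0$. Since $\omega^{(n+1)}$ contains the letter $0$, the pair $(\varepsilon,0)$ is an $(a_n,b_n)$-witness in $\omega^{(n+1)}$. Applying Lemma~\ref{lem:key}~(1) $n$ times, we obtain an $(a_0,b_0)$-witness in $\omega$.

Now suppose that all $b_n$, and hence all $a_n$, are nonnegative, but that $\omega$ has an $(a_0,b_0)$-witness of weight $\mu$. Weights are nonnegative, so repeated use of Lemma~\ref{lem:key}~(2) shows that $\sum_{n\ge1}d_na_n\le\mu$. Thus $d_na_n=0$ for all large $n$, and for these $n$ we get
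\[
0\le a_n+b_n\le b_{n-1}+a_{n-1}-d_n.
\]
This is impossible, because infinitely many $d_n$ are positive. The last assertion follows from Lemma~\ref{lem:CC}.
\end{proof}

\section{Optimal constants for greedy expansions}\label{sec:greedy}

Throughout this section $K\ge N\ge2$, all expansions are greedy, and $\kappa$ is as in \eqref{eq:old}. We write $x_K=[0;K,K,\ldots]_N$.

\subsection{Viable pairs}
We first eliminate $b_n$ from \eqref{eq:rec}.

\begin{definition}[Viable pair]
Let $x=[0;d_1,d_2,\ldots]_N$. The {\it orbit} of a pair of integers $(p,q)$ is the sequence
\begin{equation}\label{eq:orbit}
a_0=p,\qquad a_1=q,\qquad a_{n+1}=\Big\lfloor\frac{a_{n-1}+d_n(a_n-1)}N\Big\rfloor\quad(n\ge1).
\end{equation}
The pair is {\it viable} for $x$ if $a_n\ge1$ for all $n\geq0$.
\end{definition}

\begin{proposition}\label{prop:viable}
Let $C\ge0$ be an integer and $x\in[0,1]\setminus\Q$.
\begin{enumerate}
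\item $\ompr(x,N)$ is $C$-balanced if and only if $(C,C)$ is viable for $x$.
\item $\omega(x,N)$ is $C$-balanced if and only if $(C,\lfloor C/N\rfloor)$ is viable for $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, each sequence is $C$-balanced if and only if the orbit of the stated pair is nonnegative. It remains to see that such an orbit has no zero term. If it has one, then $a_n=0$ for some $n\ge1$. This implies $a_{n-1}\le N$, by the initial values if $n=1$ and by \eqref{eq:orbit} otherwise. Hence $a_{n+1}=0$ and $a_{n+2}<0$, a contradiction.
\end{proof}

The following facts are immediate from \eqref{eq:orbit} and $d_n\ge N\ge2$.
\begin{enumerate}
\item[(V1)] Viability is preserved if $p$, $q$, or any of the digits are increased.
\item[(V2)] If $a_{n-1}\ge0$ and $a_n\ge1$, then $a_{n+1}\ge a_n-1$.
\item[(V3)] If two consecutive terms are at least $N$, then so are all later terms.
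\item[(V4)] If $a_{n-1}<2N$ and $a_n=1$, then $a_{n+1}\le0$ or $a_{n+2}=0$.
\end{enumerate}
By (V1), both balance constants attain their maximum on $W_{K,N}$ at $x_K$. By (V4), the pairs $(1,1)$ and $(2N-1,1)$ are never viable, which gives the lower bounds in \eqref{eq:old}. To describe the viable pairs for $x_K$, set
\[
\rho=N-(K-N)(\kappa-1),\qquad t(p)=\begin{cases}\kappa,&p\ge\rho,\\ \kappa+1,&p<\rho.\end{cases}
\]

\begin{lemma}\label{lem:const}
We have $2\le\kappa\le N$ and $\rho\le\kappa$. For $1\le p\le\kappa$, the pair $(p,q)$ is viable for $x_K$ if and only if $q\ge t(p)$.
\end{lemma}

\begin{proof}
Put $e=K-N$. Then $\kappa$ is the least integer $c$ with $c+e(c-1)\ge N$, which gives the first assertions. In an orbit for $x_K$, the term following $p,q$ is
\[
f(p,q)=q-1+\Big\lfloor\frac{p+e(q-1)}N\Big\rfloor.
\]
The function $f$ is nondecreasing in both variables. For $p\ge1$ we have $f(p,\kappa+1)\ge\kappa$, and $f(p,\kappa)\ge\kappa$ holds if and only if $p\ge\rho$. In particular $f(\kappa,\kappa)\ge\kappa$. Thus $(\kappa,\kappa)$ is viable, and so is $(p,t(p))$.

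For $1\le c<\kappa$ we have $f(c,c-1)\le f(c,c)=c-1$. By induction on $c$ and (V1), the pair $(c,c)$ is not viable. Since $f(\kappa,\kappa-1)\le f(\kappa-1,\kappa-1)+1=\kappa-1$, the pair $(\kappa,\kappa-1)$ is not viable either. By (V1) this rules out $(p,\kappa-1)$ for $p\le\kappa$. It also rules out $(p,\kappa)$ for $p<\rho$, because then $f(p,\kappa)\le\kappa-1$.
\end{proof}

In particular $B(\ompr(x_K,N))=\kappa$, which is Turek's theorem~\cite{Tu}.

\subsection{Sharp uniform bounds}
For an integer $k\ge2$ write $N(k-1)=(N+K)\ell+s$ with integers $\ell$ and $0\le s<N+K$, and put
\[
\Gamma(k)=N(\ell+1)+\min\{s,N\}.
\]

\begin{theorem}\label{thm:sharp}
The maximum of $B(\omega(x,N))$ over $x\in W_{K,N}$ equals
\[
\beta(K,N):=\min\big\{\Gamma(\kappa+1),\,\max\{\Gamma(\kappa),N\rho\}\big\}.
\]
\end{theorem}

\begin{proof}
We have to compute $B(\omega(x_K,N))$. Let $C=Nm+r\geq0$ with $0\le r<N$, and set
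\[
g(C)=C+K(m-1)=(N+K)(m-1)+r+N.
\]
The orbit of $(C,m)$ begins with $C,\,m,\,\lfloor g(C)/N\rfloor$. If $1\le m\le\kappa$, Lemma~\ref{lem:const} shows that $(C,m)$ is viable if and only if
\begin{equation}\label{eq:g}
g(C)\ge N\,t(m).
\end{equation}
The equivalence also holds for $m=0$, where both conditions fail, and for $m>\kappa$, where both are satisfied. The function $g$ is strictly increasing, and its second expression shows that $g(C)\ge Nk$ if and only if $C\ge\Gamma(k)$. Thus \eqref{eq:g} says that $C\ge\Gamma(\kappa+1)$, or that $C\ge\Gamma(\kappa)$ and $C\ge N\rho$. This means $C\ge\beta(K,N)$.
\end{proof}

\begin{corollary}\label{cor:sharp}\mbox{}
\begin{enumerate}
\item The least $C$ such that $\omega(x,N)$ is $C$-balanced for all $x\in[0,1]\setminus\Q$ is $N(\lceil N/2\rceil+1)$.
\item We have $\beta(K,N)\le N(\lceil\kappa/2\rceil+1)$. The bound $N\kappa$ in \eqref{eq:old} is optimal if and only if $K\ge2N-2$ or $K=N=3$.
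\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $K=N$ we have $\kappa=\rho=N$ and $\Gamma(N+1)=N(\lceil N/2\rceil+1)\le N^2=N\rho$.

(2) For $C=N(\lceil\kappa/2\rceil+1)$ we have $g(C)\ge2N\lceil\kappa/2\rceil+N\ge N(\kappa+1)$. This proves the inequality, and shows that $\beta(K,N)<N\kappa$ if $\kappa\ge4$. If $\kappa=3$ and $K>N$, then $g(3N-1)\ge4N$, so again $\beta(K,N)<N\kappa$. If $\kappa=3$ and $K=N$, then $N=3$ and $\beta(3,3)=9$. Finally, $\kappa=2$ is equivalent to $K\ge2N-2$, and then the two bounds in \eqref{eq:old} coincide.
\end{proof}

For instance, let $N=4$ and $x=[0;4,4,\ldots]_4$. The orbits for $C=12$ and $C=11$ are $12,3,5,4,4,4,\ldots$ and $11,2,3,2,1,0,\ldots$. So the optimal uniform constant is $12$ rather than $16$.

\subsection{The balance constants that occur}
The next lemma constructs numbers $x$ that tell two pairs apart. By a {\it cylinder} we mean the set of all $x\in W_{K,N}$ whose expansion begins with a given finite string of digits, each at least $K$.

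\begin{lemma}\label{lem:sep}
Let $1\le p\le p'$ and $1\le q<q'$, where $p<2N$ if $q=1$. If $(p,q)$ is not viable for $x_K$, then there is a cylinder on which $(p',q')$ is viable and $(p,q)$ is not.
\end{lemma}

\begin{proof}
Let $(a_n)$ and $(a_n')$ be the orbits of the two pairs for $x_K$. By (V2) there is a first $j\ge1$ with $a_j=1$, the earlier terms are positive, and $a_{j-1}=2$ if $j\ge2$. In any case $a_{j-1}<2N$. Since $K\ge N$, induction gives $a_n'>a_n$ for $1\le n\le j$.

Consider any $x\in W_{K,N}$ with $d_1=\cdots=d_{j-1}=K$ and $d_j=\max\{K,N^2+N\}$. Up to the index $j$, the orbits for $x$ agree with those for $x_K$. By (V4), the pair $(p,q)$ is not viable for $x$. In the other orbit, $a_j'\ge2$ is followed by a term that is at least $N+1$. By (V2) and (V3), the pair $(p',q')$ is viable for $x$.
\end{proof}

\begin{theorem}\label{thm:values}
Let $C$ be an integer and $m=\lfloor C/N\rfloor$.
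\begin{enumerate}
\item There is $x\in W_{K,N}$ with $B(\ompr(x,N))=C$ if and only if $2\le C\le\kappa$.
\item There is $x\in W_{K,N}$ with $B(\omega(x,N))=C$ if and only if $2N\le C\le\beta(K,N)$ and, in addition, either $N$ divides $C$ or
\begin{equation}\label{eq:gap}
C+d(m-1)=Nq\quad\text{for some integers }d\ge K\text{ and }q\le t(m).
\end{equation}
\end{enumerate}
Each of these values is taken on a whole cylinder.
\end{theorem}

\begin{proof}
We already know that $C$ must lie in the stated ranges, so assume that it does. For (1), apply Lemma~\ref{lem:sep} to $(C-1,C-1)$ and $(C,C)$. In (2) we have $2\le m\le\kappa$. If $N$ divides $C$, apply the lemma to $(C-1,m-1)$ and $(C,m)$.

Suppose that $N$ does not divide $C$. Then $B(\omega(x,N))=C$ means that $(C,m)$ is viable for $x$ and $(C-1,m)$ is not. The two orbits share the term $a_1$, so they must differ in $a_2$. This happens only if $C+d_1(m-1)=Nq$ for an integer $q$, and then the two values of $a_2$ are $q$ and $q-1$. Hence $(m,q-1)$ is not viable for $T_N(x)$. By (V1) it is not viable for $x_K$, and Lemma~\ref{lem:const} yields $q\le t(m)$.

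Conversely, assume \eqref{eq:gap}. Then $q-1\ge m\geq2$, and $(m,q-1)$ is not viable for $x_K$. Apply Lemma~\ref{lem:sep} to $(m,q-1)$ and $(m,q)$, and put the digit $d$ in front of the resulting string. On this cylinder $B(\omega(x,N))=C$.
\end{proof}

For $K=N=5$ we have $\beta(5,5)=20$ and $t(2)=t(3)=6$. The balance constants of the sequences $\omega(x,5)$ are therefore exactly
\[
10,\ 11,\ 12,\ 13,\ 14,\ 15,\ 16,\ 18,\ 20.
\]

\begin{remark}
Proposition~\ref{prop:viable} characterizes the numbers $x$ with a given balance constant, and the test is performed by a finite automaton that reads the digits. Indeed, by (V2) and (V3), viability is decided as soon as a term $a_n$ with $n\ge1$ leaves $\{1,\ldots,N\}$. Until then there are finitely many states $(a_{n-1},a_n)$, and any digit $d_n\ge N^2+N$ decides viability, as in the proof of Lemma~\ref{lem:sep}. So both constants are found in finitely many steps if $x$ has such a digit, or if its expansion is eventually periodic.
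\end{remark}

\section{Finite balance for arbitrary expansions}\label{sec:series}

For fixed points of primitive substitutions, finite balance was studied by Adamczewski~\cite{A}. For $S$-adic sequences, Berth\'e and Delecroix~\cite[Theorem~5.8]{BD} give a sufficient condition in terms of the convergence of a series. For our family, Theorem~\ref{thm:main} leads to a condition of this kind that is also necessary.

\subsection{A series for the balance constant}
Given an admissible sequence, consider the linear recurrence
\begin{equation}\label{eq:theta}
N_n\theta_{n-1}=d_n\theta_n+\theta_{n+1}\qquad(n\ge1).
\end{equation}
It always has a solution $(\theta_n)_{n\geq0}$ in positive reals. To see this, solve it backwards from $\theta_k=\theta_{k+1}>0$, normalize by $\theta_0+\theta_1=1$, and let $k\to\infty$ along a subsequence for which $\theta_0$ converges. The limit is a nonnegative solution with no two consecutive zeros. If $d_nd_{n+1}\ne0$, then $\theta_n$ and $\theta_{n-1}$ are positive, and hence so are all earlier terms.

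\begin{theorem}\label{thm:series}
Let $\omega$ be a limit sequence of an admissible sequence $(N_n,d_n)_{n\geq1}$, let $(\theta_n)_{n\geq0}$ be a positive solution of \eqref{eq:theta}, and put
\[
\Delta=\frac1{\theta_0+\theta_1}\sum_{n\ge1}d_n\theta_n.
\]
Then $\omega$ is finitely balanced if and only if $\Delta<\infty$. In this case $\Delta\le B(\omega)<2\Delta$.
\end{theorem}

\begin{proof}
Assume that $\theta_0+\theta_1=1$ and run \eqref{eq:rec} from $a_0=b_0=C\ge0$. Set $L_n=\theta_nb_n+\theta_{n+1}a_n$ and $r_n=b_{n-1}-N_na_n\in\{0,\ldots,N_n-1\}$. By \eqref{eq:theta},
\[
L_{n-1}=(d_n\theta_n+\theta_{n+1})a_n+r_n\theta_{n-1}+\theta_na_{n-1}=L_n+d_n\theta_n+r_n\theta_{n-1}.
\]
As $L_0=C$, we obtain
\begin{equation}\label{eq:tele}
C=L_n+\sum_{j=1}^n(d_j\theta_j+r_j\theta_{j-1}).
\end{equation}
If $\omega$ is $C$-balanced, then all $L_n$ are nonnegative by Theorem~\ref{thm:main}, and so $C\ge\Delta$.

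Now let $\Delta<\infty$ and suppose that $\omega$ is not $C$-balanced. For the first $n$ with $b_n<0$ we have $a_n=0$, so $L_n\le-\theta_n$. Moreover $r_j\theta_{j-1}\le d_j\theta_j+\theta_{j+1}-\theta_{j-1}$ by \eqref{eq:theta}. Thus \eqref{eq:tele} gives
\[
C+1\le2\sum_{j=1}^nd_j\theta_j+\theta_{n+1}.
\]
By admissibility there is $k>n$ such that $k-n$ is odd and $d_k\ge1$. Applying $\theta_{j-1}\le d_j\theta_j+\theta_{j+1}$ for $j=n+2,n+4,\ldots,k-1$, and then $\theta_k\le d_k\theta_k$, we get $0<\theta_{n+1}\le\sum_{j>n}d_j\theta_j$. Hence $C+1<2\Delta$. It follows that $B(\omega)$ is finite, and the choice $C=B(\omega)-1\geq0$ gives the upper bound.
\end{proof}

For nongreedy expansions, \cite[Remark~4.7]{LRT} treats constant and eventually greedy digit sequences. We can now settle all cases.

\begin{corollary}\label{cor:nongreedy}
Let $N\ge1$ and let $d_1,d_2,\ldots$ be arbitrary positive integers. The limit sequence of $(N,d_n)_{n\ge1}$ is finitely balanced if and only if
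\[
\sum_{n\ge1}\frac{N^n}{q_n}<\infty.
\]
The same holds for its dual, the limit sequence of $(1,d_1),(N,d_2),(N,d_3),\ldots$.
\end{corollary}

\begin{proof}
Take a positive solution of \eqref{eq:theta} with $N_n=N$ and $\theta_0=1$. Since $\theta_n\le d_n\theta_n\le N\theta_{n-1}$, we have $\Delta<\infty$ if and only if $\sum\theta_n<\infty$. By induction $q_n\theta_n+q_{n-1}\theta_{n+1}=N^n$, whence
\begin{equation}\label{eq:thetaq}
\frac{N^n}{(N+1)q_n}\le\theta_n\le\frac{N^n}{q_n}.
\end{equation}
This proves the first assertion. For the dual, replace $\theta_0$ by $N$.
\end{proof}

\begin{remark}
(1) Consider the nongreedy expansion $(\sqrt5-1)/2=[0;2,1,2,1,\ldots]_2$. For $C=6$ and $C=5$ the numbers $a_n$ are $6,3,5,3,4,3,4,\ldots$ and $5,2,3,2,2,1,1,0,-1,\ldots$. So the balance constant is $6$.

(2) For varying numerators, the condition $d_n\ge N_n$ suggested in \cite[Section~7]{LRT} does not guarantee finite balance. Under this condition the ratios $y_n=\theta_n/\theta_{n-1}$ satisfy $y_n=N_n/(d_n+y_{n+1})<1$. If $N_n=d_n=n$, then $y_n>n/(n+1)$, so $\theta_n>\theta_0/(n+1)$ and $\Delta=\infty$. If instead $N_n\le N$ for all $n$, then $y_ny_{n+1}\le N/(N+1)$ and $d_n\theta_n\le N\theta_{n-1}$, so $\Delta<\infty$.
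\end{remark}

\subsection{The Farey-like map}
The map $F_N$ of \cite[Section~6.2]{LRT} is given by $F_N(y)=Ny/(N-y)$ for $0\le y\le N/(N+1)$ and $F_N(y)=N/y-N$ for $N/(N+1)<y\le1$. It lowers the first greedy digit by one if this digit exceeds $N$, and deletes it otherwise. The substitutions attached to the two branches are
\[
\tau_B:\begin{cases}0\mapsto0^N,\\1\mapsto01^N,\end{cases}\qquad\qquad\tau_D:\begin{cases}0\mapsto0^N1^N,\\1\mapsto0.\end{cases}
\]
For a greedy expansion $x=[0;d_1,d_2,\ldots]_N$, let $\omega_F(x,N)$ be the limit sequence of the infinite composition $\tau_B^{d_1-N}\circ\tau_D\circ\tau_B^{d_2-N}\circ\tau_D\circ\cdots$. Since $\tau_B=\sigma_{N,1}\circ\sigma_{N,0}$ and $\tau_D=\sigma_{N,N}$, it comes from an admissible sequence, and Theorem~\ref{thm:main} gives its balance constant.

\begin{corollary}
Let $N\ge2$. The sequence $\omega_F(x,N)$ is finitely balanced if and only if
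\[
\sum_{n\ge1}\frac{N^{d_1+\cdots+d_n-n(N-1)}}{q_n}<\infty.
\]
For Lebesgue almost every $x$ it is not finitely balanced.
\end{corollary}

\begin{proof}
We follow a pair $(y,z)$ of consecutive terms of \eqref{eq:theta}, starting from $(1,x)$. The two steps that make up $\tau_B$ send $(y,z)$ to $(Ny-z,Nz)$ and contribute $z$ to the series in Theorem~\ref{thm:series}. The step $\tau_D$ sends $(y,z)$ to $(z,Ny-Nz)$ and contributes $Nz$. So $z/y$ runs through the $F_N$-orbit of $x$, and the solution is positive. Each $\tau_B$ multiplies $z$ by $N$, and the $n$-th $\tau_D$ multiplies it by $T_N^n(x)$. Just before the $n$-th $\tau_D$, the value of $z$ is therefore
\[
z_n=N^{d_1+\cdots+d_n-nN}\,x\,T_N(x)\cdots T_N^{n-1}(x),
\]
and the block $\tau_B^{d_n-N}\circ\tau_D$ contributes between $Nz_n$ and $(N+1)z_n$. The products $x\,T_N(x)\cdots T_N^{n-1}(x)$ solve \eqref{eq:theta} for $(N,d_n)_{n\geq1}$, so they satisfy \eqref{eq:thetaq}. This proves the criterion.

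For greedy digits $q_n\le\prod_{j\le n}(d_j+1)$. By \cite{DKW}, the map $T_N$ preserves an ergodic probability measure with density proportional to $1/(N+x)$. The nonnegative function $d_1\log N-\log(d_1+1)$ has infinite integral for this measure. By the ergodic theorem, the terms of the series tend to infinity for almost every $x$.
\end{proof}

\section{Balance on factors}\label{sec:factors}

For a nonempty factor $w$ of $\omega$, let $B_w(\omega)$ be the supremum of $|u|_w-|v|_w$ over all factors $u,v$ of $\omega$ with $|u|=|v|$. Fagnot and Vuillon~\cite{FV} bounded these numbers for Sturmian sequences, and Poirier and Steiner~\cite{PS} studied their finiteness for $S$-adic languages. For a Sturmian sequence, $\sup_wB_w$ is finite if and only if the partial quotients are bounded (see \cite{FV} and Espinoza {\it et al.}~\cite{EPS}).

In this section $\omega$ is the limit sequence of $(N_n,d_n)_{n\ge1}$, all $d_n$ are positive, and $h_n=|\Sigma_n|$ with $\Sigma_n$ as in \eqref{eq:Sigma}.

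\subsection{Types of factors}
For a word $w$ and $n\geq1$ put
\[
O_n(w)=\{|\sigma_1\circ\cdots\circ\sigma_{n-1}(p)|\,:\,pw\text{ is a prefix of }\omega^{(n)}\}.
\]
Thus $O_1(w)$ is the set of positions at which $w$ occurs in $\omega$.

\begin{definition}[Type]
Let $z$ be one of the words
\begin{equation}\label{eq:z}
0^j\quad(1\le j\le d_n),\qquad1^j\quad(1\le j\le N_n).
\end{equation}
A factor $w$ of $\omega$ has {\it type} $(n,z)$ if $O_1(w)$ is a translate of $O_n(z)$.
\end{definition}

The following proof computes a type of a given factor. It uses the desubstitution that is applied to special factors in \cite[Section~5]{LRT}.

\begin{lemma}\label{lem:type}
Every nonempty factor of $\omega$ has a type, and every type occurs.
\end{lemma}

\begin{proof}
In $\omega^{(n)}=\sigma_n(\omega^{(n+1)})$, the word $0^{d_n}$ occurs exactly at the positions where the image of a letter begins. This letter is $0$ if $0^{d_n}$ is followed by $1$, and it is $1$ otherwise. Hence
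\begin{equation}\label{eq:O}
O_n(\sigma_n(y)0^{d_n})=O_{n+1}(y)
\end{equation}
for every word $y$. Iterating \eqref{eq:O} shows that every type occurs.

Let $w$ be a nonempty factor of $\omega^{(n)}$ that is not in the list \eqref{eq:z}. Every run of $1$'s in $\omega^{(n)}$ has length $N_n$ and is preceded and followed by $0^{d_n}$. In particular, $w$ contains a $0$. Complete any runs of $1$'s at the ends of $w$ to length $N_n$, and then add as few $0$'s as possible so that the word begins and ends with $0^{d_n}$. Every occurrence of $w$ extends in this way. The extended word equals $\sigma_n(y)0^{d_n}$, where $y$ has one $0$ for each run of $1$'s in $w$, and $\max\{i-d_n,0\}$ letters $1$ for each run $0^i$ in $w$. So $1\le|y|<|w|$. By \eqref{eq:O}, $y$ is a factor of $\omega^{(n+1)}$ and $O_n(w)$ is a translate of $O_{n+1}(y)$. Starting with $n=1$ and repeating this step, we reach a word in the list.
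\end{proof}

\subsection{The balance constant of a factor}
The occurrences of a factor are again described by a sequence of our family, so Theorem~\ref{thm:main} determines $B_w(\omega)$.

\begin{theorem}\label{thm:factor}
We have $B_w(\omega)=B(\chi)$, where $\chi$ is a limit sequence of the following admissible sequence.
\begin{enumerate}
\item If $w$ has type $(n,0^j)$, it is
\[
(1,h_n-1),\ \big((j-1)h_n+N_nh_{n-1},\,d_n-j+1\big),
\]
followed by $(N_k,d_k)_{k\ge n+1}$.
\item If $w$ has type $(n,1^j)$, it is
\[
(1,h_{n-1}-1),\ (1,0),\ \big(N_n-j+1,\,d_nh_n+(j-1)h_{n-1}\big),\ (h_nN_{n+1},d_{n+1}),
\]
followed by $(N_k,d_k)_{k\ge n+2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $B_w(\omega)$ is the balance constant of the indicator sequence of $O_1(w)$, which is recurrent. Two recurrent sequences with a common tail have the same factors. So we may pass to any translate of $O_1(w)$ whose indicator sequence is recurrent. Recall that the letters $0$ and $1$ of $\omega^{(n)}$ occupy $h_n$ and $h_{n-1}$ positions of $\omega$.

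(1) Put $A=(j-1)h_n+N_nh_{n-1}$. In $\omega^{(n)}$, the word $0^j$ starts exactly at the first $d_n-j+1$ letters of each block $\sigma_n(0)$ and at each block $\sigma_n(1)$. So the indicator sequence of $O_n(0^j)+h_n-1$ is the image of $\omega^{(n+1)}$ under
\[
0\mapsto(0^{h_n-1}1)^{d_n-j+1}0^A,\qquad1\mapsto0^{h_n-1}1.
\]
This image is recurrent, and the substitution equals $\sigma_{1,h_n-1}\circ\sigma_{A,d_n-j+1}$.

(2) Put $A=d_nh_n+(j-1)h_{n-1}$. The word $1^j$ starts exactly at the first $N_n-j+1$ letters $1$ of each block $\sigma_n(0)$. So the indicator sequence of $O_n(1^j)+jh_{n-1}-1$ is the image of $\omega^{(n+1)}$ under
\[
0\mapsto0^A(0^{h_{n-1}-1}1)^{N_n-j+1},\qquad1\mapsto0^{h_n}.
\]
This substitution equals $\sigma_{1,h_{n-1}-1}\circ\sigma_{1,0}\circ\sigma_{N_n-j+1,A}\circ\pi_{h_n}$, and \eqref{eq:pi} absorbs $\pi_{h_n}$ into $\sigma_{n+1}$.
\end{proof}

\begin{corollary}\label{cor:factor}
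Let $N\ge2$, let $x=[0;d_1,d_2,\ldots]_N$ be a greedy expansion, and let $\omega$ be $\omega(x,N)$ or $\ompr(x,N)$. Then
\[
\sup_n\Big\lceil\frac{d_n}2\Big\rceil\le\sup_wB_w(\omega)\le\sup_n\Big\lceil\frac{d_n}2\Big\rceil+N^2+N.
\]
In particular, one constant works for all factors if and only if the digits of $x$ are bounded.
\end{corollary}

\begin{proof}
We run \eqref{eq:rec} from $a_0=b_0=C\ge1$ along the sequences of Theorem~\ref{thm:factor}. Let $w$ have type $(n,0^j)$ and put $\lambda=\min\{j,d_n-j+1\}$. Then
\[
a_2=\Big\lfloor\frac{h_n(C-1)+1}{(j-1)h_n+N_nh_{n-1}}\Big\rfloor,\qquad b_2=C+(d_n-j+1)(a_2-1).
\]
If $C<\lambda$, then $a_2=0$ and $b_2<0$. Now let $C=\lambda+N^2+N$. If $\lambda=d_n-j+1$, then $b_2\ge N^2+N$. If $\lambda=j$, then $a_2\ge1$ because $N_nh_{n-1}\le Nh_n$, and again $b_2\ge N^2+N$. Thus $a_3\ge N+1$, and all later $a_k$ are positive by (V2) and (V3). This shows that
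\[
\lambda\le B_w(\omega)\le\lambda+N^2+N.
\]

If $w$ has type $(n,1^j)$, take $C=N^2+N$. Then $a_3\ge N+1$ and $b_3\ge Nd_nh_n\ge N^2h_n$, so $a_4\ge N$. By (V3) we get $B_w(\omega)\le N^2+N$. The maximum of $\lambda$ over $j$ is $\lceil d_n/2\rceil$, and Lemma~\ref{lem:type} completes the proof.
\end{proof}

\section{Perspectives}
Theorem~\ref{thm:sharp} rests on the fact that the recurrence is monotone in the digits, which singles out $x_K$ as the worst case. When the numerators vary together with the digits, this argument no longer identifies a worst case. Likewise, Theorem~\ref{thm:factor} gives each $B_w$ exactly, but Corollary~\ref{cor:factor} gives their supremum only up to the additive term $N^2+N$. This leaves two extremal problems.

\begin{questions}
Let $N\ge2$.
\begin{enumerate}
\item What is the largest balance constant among the limit sequences with $N_n\le N$ and $d_n\ge N_n$ for all $n$?
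\item Given $D\ge N$, what is the largest value of $B_w(\omega(x,N))$ over all factors $w$ and all $x$ whose greedy digits are at most $D$?
\end{enumerate}
\end{questions}

\end{document}
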